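\documentclass[twoside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcv}{\boldsymbol{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp convex hull theorems]{Sharp convex hull theorems\\for translating solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean curvature flow, self-translaters, ancient solutions, convex hulls, entropy, saddle towers.}

\begin{abstract}
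Chini and M\o{}ller showed that the convex hull of a properly immersed self-translating soliton without boundary in $\R^{n+1}$, projected along the direction of translation, is all of $\R^n$, a halfspace, a slab or a hyperplane. They left open whether the halfspace occurs. We determine exactly which sets occur, for every $n\geq2$.

Halfspaces do occur: we construct a complete translating graph over a vertical half-plane in $\R^3$. Slabs of every width occur too, including all widths below that of the grim reaper, and they do so with finite entropy. By contrast, halfspaces never occur with finite entropy. Indeed, in any dimension and codimension, an ancient mean curvature flow of finite entropy which lies in a halfspace must lie in a slab.
\end{abstract}

\maketitle

\section{Introduction}

Self-translating solitons are among the basic models for singularities of the mean curvature flow (see \cite{HS}). The convex ones obey a dichotomy due to X.-J.~Wang \cite{Wang}: they are entire graphs, like the bowl soliton \cite{AW}, or they lie in slabs, like the grim reaper cylinders and the $\Delta$-wings \cite{BLT}, \cite{HIMW}. Without convexity there are many more examples (see e.g.\ \cite{Ng09}, \cite{Ng13}, \cite{HMW}), and it is natural to ask which regions of space they can occupy.

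For minimal hypersurfaces, the classical result of this kind is the convex hull theorem of Hoffman and Meeks \cite{HM}. Its counterpart for self-translaters is due to Chini and M\o{}ller. Let $e_{n+1}$ be the velocity, let $\pi\colon\R^{n+1}\to\R^n$ be the projection along $e_{n+1}$, and let $\conv$ denote the \emph{closed} convex hull. Theorem 3 in \cite{CM} says that if $\Sigma^n\subseteq\R^{n+1}$ is a connected properly immersed self-translater with compact, possibly empty, boundary, then $\conv(\pi(\Sigma))$ is
\begin{enumerate}
\item all of $\R^n$,
\item a halfspace,
\item a slab between two parallel hyperplanes,
\item a hyperplane, or
\item compact, in which case $\Sigma$ is compact and $\partial\Sigma\neq\emptyset$.
\end{enumerate}
Two questions separate this list from a characterization.

The first is whether Case (2) happens at all. No example was known in \cite{CM}. There is none among convex self-translaters \cite{Wang}, nor among complete graphs over horizontal domains in $\R^3$ (see \cite{SX}, \cite{HIMW}). Gama, Mart\'in and M\o{}ller \cite[Section 3]{GMM1} conjectured that a complete translating graph in $\R^3$, in any direction, never has a half-plane as its domain. For general ancient flows, where a similar list holds \cite{CM2}, Ma \cite{Ma} has constructed curve shortening flows spanning a half-plane, but these are not solitons.

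The second question is which widths are possible in Case (3). Tilted grim reaper cylinders give every width $w\geq\pi$. If $n\geq4$, products of catenoids with a line give all widths. For $n=2,3$ and $w<\pi$, the results known to us are obstructions. Such a self-translater cannot be bounded from below (see \cite{IMR}, \cite{MSS}), and in $\R^3$ the rigidity theorem of \cite{GMM2} excludes embedded examples with finite topology and finite entropy. We refer to \cite{MSS} for a discussion of this problem.

We answer both questions by means of the following three theorems. Entropy is understood in the sense of \cite{CoMi12}. Its finiteness is equivalent to a uniform bound on area ratios.

\begin{theorem}[Halfspace Implies Slab]\label{thm:slab}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item A proper ancient $n$-dimensional mean curvature flow in $\R^N$ which has finite entropy and is contained in a halfspace is contained in a slab.
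\item A properly immersed self-translater in $\R^{n+1}$ with compact, possibly empty, boundary, which has finite entropy and is contained in a vertical halfspace, is contained in a vertical slab.
\end{enumerate}
\end{theorem}

In $\R^3$ we use coordinates $(x,y,z)$, with translation in the $z$-direction. To measure how far a self-translater is from having finite entropy, we use Huisken's monotone quantity for the flow $\Sigma+te_3$,
\[
\Theta_\Sigma(\tau)=\frac1{4\pi\tau}\int_\Sigma e^{-|p-\tau e_3|^2/4\tau}\,dA(p).
\]

\begin{theorem}[A Graph over a Half-Plane]\label{thm:half}
There is a smooth function $f\colon(0,\infty)\times\R\to\R$ such that $\Sigma=\{y=f(x,z)\}$ is a complete properly embedded self-translater in $\R^3$ with
\[
\conv(\pi(\Sigma))=\{(x,y): x\geq0\}.
\]
Moreover, given any nondecreasing unbounded $\omega\colon[0,\infty)\to[1,\infty)$, one can arrange that $\Theta_\Sigma(\tau)\leq C\omega(\tau)$ for all $\tau\geq8$, where $C$ is an absolute constant.
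\end{theorem}

\begin{theorem}[Thin Slabs]\label{thm:thin}
For every $w\in(0,\pi)$ there is a connected, properly embedded, singly periodic self-translater $\Sigma\subseteq\R^3$, without boundary and of finite entropy, such that $\conv(\pi(\Sigma))$ is a strip of width exactly $w$.
\end{theorem}

Together with \cite{CM}, these results give the classification in its sharp form.

\begin{theorem}[Sharp Convex Hull Classification]\label{thm:main}
Let $n\geq2$ and $K\subseteq\R^n$.
\begin{enumerate}[\upshape(i)]
\item There is a connected properly immersed self-translater $\Sigma^n\subseteq\R^{n+1}$ without boundary such that $\conv(\pi(\Sigma))=K$ if and only if $K$ is $\R^n$, a closed halfspace, a closed slab of arbitrary width, or a hyperplane.
\item There is such a $\Sigma$ of finite entropy if and only if $K$ is $\R^n$, a closed slab of arbitrary width, or a hyperplane.
\end{enumerate}
In all cases $\Sigma$ can be taken to be embedded.
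\end{theorem}

\begin{remark}
Theorem \ref{thm:half} disproves the half-plane conjecture of \cite{GMM1} quoted above. Its last assertion shows that the entropy bound in Theorem \ref{thm:slab} cannot be traded for any rate of divergence of $\Theta_\Sigma$, however slow. The surfaces in Theorem \ref{thm:thin} have infinite topology and are unbounded from below, in agreement with \cite{GMM2} and \cite{MSS}.
\end{remark}

Theorem \ref{thm:slab} requires no convexity, embeddedness or curvature bound. In particular it contains Wang's dichotomy for ancient flows.

\begin{corollary}[\cite{Wang}]
Let $M_t=\partial\Omega_t$ be a proper ancient flow of boundaries of open convex sets in $\R^{n+1}$. Then either $\bigcup_t\Omega_t=\R^{n+1}$, or the flow lies in a slab.
\end{corollary}

\begin{proof}
The sets $\Omega_t$ are nested, so their union is convex. If it is not $\R^{n+1}$, it lies in a halfspace. Convex hypersurfaces have area ratios bounded in terms of $n$, so Theorem \ref{thm:slab} applies.
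\end{proof}

Colding and Minicozzi \cite{CoMi26} recently proved that a proper minimal hypersurface in a slab has Euclidean volume growth. Theorem \ref{thm:slab} supplies a converse.

\begin{corollary}
A properly immersed minimal hypersurface without boundary in a halfspace lies in a slab if and only if it has Euclidean volume growth.
\end{corollary}

\begin{proof}
By the monotonicity of area ratios, Euclidean volume growth implies finite entropy. Now apply Theorem \ref{thm:slab} to the static flow. The other direction is the result of \cite{CoMi26}.
\end{proof}

Let us indicate where the ideas come from. Theorem \ref{thm:slab} rests on Huisken's monotonicity formula \cite{Hu}, and its final step, from small measure to a pointwise bound, is in the spirit of De Giorgi.

The surface in Theorem \ref{thm:half} is modelled on an infinite chain of tilted grim reapers. It is an elliptic relative of the ancient curves of Angenent and You \cite{AY} and of Ma \cite{Ma}, which are the closest earlier constructions. Among self-translaters, the pitchforks and Scherkenoids of Hoffman, Mart\'in and White \cite{HMW} resemble, respectively, a chain with two links and a periodic chain. They are built by reflection in vertical lines, a symmetry which is incompatible with Case (2). We use an explicit supersolution instead.

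Theorem \ref{thm:thin} follows the idea, used by Nguyen \cite{Ng09}, \cite{Ng13} for Scherk's surfaces, of bending the wings of a small periodic minimal surface along grim reapers. The new point is to start from one of Karcher's saddle towers \cite{Ka} with many parallel wings pointing straight down. All the other wings can then be nearly vertical.

\section{Overview}

Section \ref{sec:prelim} fixes notation and collects the standard tools. Theorems \ref{thm:slab}, \ref{thm:half} and \ref{thm:thin} are proved in Sections \ref{sec:slab}, \ref{sec:half} and \ref{sec:thin}, which are independent of each other. Theorem \ref{thm:main} is deduced at the end of Section \ref{sec:thin}. The Appendix contains proofs of two routine facts about sideways graphs.

\section{Preliminaries and Notation}\label{sec:prelim}

A self-translater is a smooth hypersurface with mean curvature vector $\mcv=e_{n+1}^\perp$, so that $\Sigma+te_{n+1}$ is a mean curvature flow. A halfspace or slab is \emph{vertical} if its boundary is parallel to $e_{n+1}$. A \emph{proper ancient flow} $(M_t)_{t\leq0}$ is a smooth mean curvature flow of immersions $M^n\times(-\infty,0]\to\R^N$, with $\partial M=\emptyset$, which is proper on $M\times[t,0]$ for each $t$. We write $D$ for Euclidean derivatives and $\nabla$ for intrinsic ones. Set
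\[
\rho_{p,s}(x,t)=\big(4\pi(s-t)\big)^{-n/2}e^{-|x-p|^2/4(s-t)},\qquad \rho=\rho_{0,0}.
\]
The entropy of $M$ is $\lambda(M)=\sup_{p,\,s>0}\int_M\rho_{p,s}(\cdot,0)$, and that of a flow is $\sup_t\lambda(M_t)$.

\begin{lemma}[Weighted Monotonicity]\label{lem:mono}
Let $M_t$ be a proper ancient flow, or the flow of a properly immersed self-translater with compact boundary, of finite entropy. Let $\varphi(x,t)\geq0$ be smooth and vanish near $\partial M_t$. Suppose that $\varphi$, $\partial_t\varphi$, $D\varphi$ and $D^2\varphi$ grow at most polynomially along the flow. Then for $t_1<t_2<s\leq0$,
\[
\int_{M_{t_2}}\varphi\rho_{p,s}\leq\int_{M_{t_1}}\varphi\rho_{p,s}+\int_{t_1}^{t_2}\!\!\int_{M_t}\big(\partial_t\varphi-\tr_{M_t}D^2\varphi\big)\rho_{p,s}\,dt.
\]
If $p\in M_s$, the lower limit of the left side as $t_2\nearrow s$ is at least $\varphi(p,s)$.
\end{lemma}

\begin{proof}
For compactly supported $\varphi$ see \cite{Hu} and \cite[Chapter 4]{Ec}. The general case follows by cutting off, since the entropy bound makes the error terms tend to zero.
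\end{proof}

A graph $y=f(x,z)$ in $\R^3$ is a self-translater precisely when
\begin{equation}\label{eq:div}
\di\Big(\frac{Df}{W}\Big)+\frac{f_z}{W}=0,\qquad W=\sqrt{1+|Df|^2}.
\end{equation}
Equivalently $\cM f=0$, where
\[
\cM f=(1+f_z^2)f_{xx}-2f_xf_zf_{xz}+(1+f_x^2)f_{zz}+(1+f_x^2+f_z^2)f_z.
\]
We call a smooth $f$ a subsolution if $\cM f\geq0$, and a supersolution if $\cM f\leq0$. Note that $\cM(-f)=-\cM f$, and that adding a constant to $f$ does not change $\cM f$. The next two lemmas are proved in the Appendix.

\begin{lemma}[One-Sided Gradient Estimate]\label{lem:grad}
If $\cM f=0$ and $f\leq m$ on a closed disk with center $q_0$ and radius $r\leq1$, then $|Df(q_0)|$ is bounded in terms of $r$ and an upper bound for $m-f(q_0)$.
\end{lemma}

\begin{lemma}[Perron's Method]\label{lem:perron}
Let $F^-\leq F^+$ be real-valued functions on $\R^2$. Suppose that locally $F^-$ is a maximum of finitely many subsolutions and $F^+$ is a minimum of finitely many supersolutions. Then there is a smooth solution of $\cM f=0$ on $\R^2$ with $F^-\leq f\leq F^+$.
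\end{lemma}

\subsection*{Model Surfaces}
Our constructions start from two known families.

\smallskip
(1) (Tilted grim reaper cylinders) For $0<\kappa<1$ put
\begin{equation}\label{eq:const}
c=\frac1{\kappa\sqrt{1-\kappa^2}},\qquad \mu=c\kappa^2,\qquad\text{so that}\quad 1+\mu^2=c^2\kappa^2=c\mu.
\end{equation}
The function $\mu z+c\log\cos\kappa x$ solves $\cM f=0$ on $\{|x|<\pi/2\kappa\}$. Its graph is a complete convex self-translater, which projects onto a strip of width $\pi/\kappa$. The ordinary grim reaper cylinder $z=-\log\cos x$ has width $\pi$.

\smallskip
(2) (Saddle towers) Let $\Pi$ denote the $(x,z)$-plane.

\begin{lemma}[Karcher's Saddle Towers]\label{lem:tower}
Let $v_1,\dots,v_{2k}\in\Pi$ be unit vectors with sum zero, at least five of which are distinct. There is a connected properly embedded minimal surface $\widetilde M\subseteq\R^3$, symmetric in the planes $y=0$ and $y=1$, whose quotient $M=\widetilde M/2\Z e_2$ has the following properties.
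\begin{enumerate}[\upshape(i)]
\item $M$ is conformally a sphere $\widehat M$ with $2k$ punctures, over which the Gauss map $\nu=(\nu_1,\nu_2,\nu_3)$ extends smoothly.
\item The closure $\Omega$ of $M\cap\{0<y<1\}$ in $\widehat M$ is a disk, bounded by the fixed circle of the reflection $y\mapsto-y$. We have $\nu_2>0$ in its interior and $\nu_2=0$ on $\partial\Omega$.
\item The $j$-th end of $M$ is a graph
\[
p_j+sv_j+ye_2+\phi_j(s,y)\,\nn_j,\qquad s\geq0,\quad y\in\R/2\Z.
\]
Here $p_j\in\Pi$, the vector $\nn_j\in\Pi$ is the limit of $\nu$, and $\phi_j$ and all its derivatives are $O(e^{-\pi s})$. Ends with the same $v_j$ are asymptotic to distinct planes.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the construction of \cite{Ka}, in the generality of \cite{PT}; see also the introduction of \cite{MRT}. In cyclic order, the $v_j$ are the unit edges of a nondegenerate convex polygon, in which consecutive edges may be collinear. It is not a parallelogram, so it is not one of the exceptional polygons of \cite{PT}. Hence it carries a Jenkins--Serrin minimal graph with boundary values alternating between $\pm\infty$. The conjugate of this graph is $M\cap\{0<y<1\}$, and reflection gives an embedded surface with one Scherk-type end for each edge. Conjugation preserves the Gauss map, which gives (ii). The decay in (iii) is that of a Scherk-type end of period $2$. The last assertion follows from the maximum principle at infinity \cite{MR}, by which disjoint proper minimal ends in a complete flat $3$-manifold are a positive distance apart.
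\end{proof}

\section{Halfspaces and Slabs for Flows of Finite Entropy}\label{sec:slab}

The proof has two steps. On the halfspace $\{x_1\geq0\}$ the function $e^{-x_1/L}$ is both convex and bounded. This forces almost all Gaussian mass to stay at bounded height as $t\to-\infty$. We then show that the little mass which remains cannot support any part of the flow.

\begin{proof}[Proof of Theorem \ref{thm:slab}]
We may assume that the halfspace is $\{x_1\geq0\}$. In case (b) put $M_t=\Sigma+te_{n+1}$. Let $\Lambda$ be the entropy of the flow.

In case (a), set $\chi\equiv1$ and $R_0=1$. In case (b), choose $R_0\geq1$ and a smooth $\chi_0\colon\R^{n+1}\to[0,1]$ which vanishes near $\partial\Sigma$ and equals $1$ outside $B_{R_0}(0)$, and set $\chi(x,t)=\chi_0(x-te_{n+1})$. In both cases $\chi=1$ on $\{x_1\geq R_0\}$.

\smallskip
\noindent\textbf{Step 1.} \emph{For every $\eta>0$ there are $L>R_0$ and $\tau_0\geq1$ such that}
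\begin{equation}\label{eq:tight}
\int_{M_{-\tau}\cap\{x_1>L\}}\rho\leq5\eta\qquad\text{for all }\tau\geq\tau_0.
\end{equation}
For $L\in[1,\infty]$ define
\[
G_L(\tau)=\int_{M_{-\tau}}\chi e^{-x_1/L}\rho\leq\Lambda .
\]
The function $e^{-x_1/L}$ is convex. On the halfspace, it and its first two derivatives are bounded by $1$. So for $\varphi=\chi e^{-x_1/L}$, the quantity $\partial_t\varphi-\tr_{M_t}D^2\varphi$ is nonpositive in case (a). In case (b) it is nonpositive outside $B_{R_0}(te_{n+1})$, and inside this ball it is bounded independently of $L$ and $t$. The area of $M_t$ in the ball is constant, and there $\rho\leq Ce^{-|t|/4}$ for $t\leq-1$. Lemma \ref{lem:mono} therefore gives
\begin{equation}\label{eq:almost}
G_L(\tau)\geq G_L(\tau_0)-Ce^{-\tau_0/4}\qquad(\tau\geq\tau_0\geq1),
\end{equation}
with $C$ independent of $L$.

Taking $L=\infty$, we see that $G_\infty(\tau)$ has a finite limit $\Theta$ as $\tau\to\infty$. Fix $\tau_0$ such that $Ce^{-\tau_0/4}<\eta$ and $|G_\infty(\tau)-\Theta|<\eta$ for $\tau\geq\tau_0$. By monotone convergence we can then fix a finite $L>R_0$ with $G_L(\tau_0)>\Theta-\eta$. For $\tau\geq\tau_0$, inequality \eqref{eq:almost} yields
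\[
(1-e^{-1})\int_{M_{-\tau}\cap\{x_1>L\}}\rho\leq G_\infty(\tau)-G_L(\tau)\leq3\eta,
\]
which proves \eqref{eq:tight}.

\smallskip
\noindent\textbf{Step 2.} \emph{If $\eta$ is small in terms of $n$ and $\Lambda$, then $x_1\leq L$ on the flow.}

Let $v=(x_1-L)_+$ and $r(x,t)=(|x|^2+\tau_0-t)^{1/2}$, and put
\[
A=\sup\Big\{\frac{v(x)}{r(x,t)}: t\leq0,\ x\in M_t\Big\}\leq1.
\]
Fix $s\leq0$ and $p\in M_s$. Let $R=r(p,s)$ and $t=-2R^2$. Then $|p|\leq R$, $-t\geq\tau_0$ and $R^2\leq s-t\leq2R^2$. Apply Lemma \ref{lem:mono} to smooth convex approximations of $v$ which vanish for $x_1\leq L$, and then use the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:CS}
v(p)\leq\int_{M_t}v\rho_{p,s}\leq A\Big(\int_{M_t\cap\{x_1>L\}}\rho\Big)^{1/2}\Big(\int_{M_t}r^2\,\frac{\rho_{p,s}^2}{\rho}\Big)^{1/2}.
\end{equation}
Since $|x|^2\leq\frac32|x-p|^2+3R^2$, at time $t$ we have
\[
\frac{\rho_{p,s}^2}{\rho}\leq\frac{C(n)}{R^n}\exp\Big(-\frac{|x-p|^2}{4R^2}+\frac{|x|^2}{8R^2}\Big)\leq\frac{2C(n)}{R^n}\exp\Big(-\frac{|x-p|^2}{16R^2}\Big).
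\]
Also $r(x,t)^2\leq2|x-p|^2+5R^2$. The last integral in \eqref{eq:CS} is thus at most $C_1(n)\Lambda R^2$. By \eqref{eq:tight},
\[
\frac{v(p)}{r(p,s)}\leq\big(5C_1(n)\Lambda\eta\big)^{1/2}A .
\]
Choose $\eta$ with $5C_1(n)\Lambda\eta\leq1/4$. Taking the supremum over $(p,s)$ gives $A\leq A/2$. Hence $A=0$, and the flow lies in $\{0\leq x_1\leq L\}$.
\end{proof}

\section{A Self-Translating Graph over a Half-Plane}\label{sec:half}

We cut the $(x,z)$-plane into vertical strips. We look for a solution which lies above a tilted grim reaper on each even strip, and below a reflected one on each odd strip. To keep the solution finite, and hence its graph connected, we need barriers from the opposite sides which extend across the edges of the strips.

\subsection{A Supersolution}

\begin{lemma}\label{lem:barrier}
Let $0<\kappa\leq\frac12$ and $0<\beta\leq\kappa^2$, and let $c,\mu$ be as in \eqref{eq:const}. Put $\gamma=\sqrt\beta/8$, $E=e^{-\beta z}$ and $\psi=\cos\kappa x+E$. On the closure of
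\[
\mathcal R=\Big\{(x,z):|x|<\frac\pi{2\kappa}+\gamma\min(1,E)\Big\}
\]
we have $\psi\geq E/2$, and the function
\[
U=\mu z+c\log\psi+\frac{2\mu}{\beta\gamma}E
\]
satisfies $\cM U\leq0$ and
\begin{equation}\label{eq:Ulower}
U\geq c(\kappa^2-\beta)z+\frac{2\mu}{\beta\gamma}e^{-\beta z}-c\log2 .
\end{equation}
\end{lemma}

\begin{proof}
On $\overline{\mathcal R}$ we have $\cos\kappa x\geq-\kappa\gamma\min(1,E)\geq-\min(\gamma,E/2)$. This gives $\psi\geq E/2$, and hence \eqref{eq:Ulower}.

Put $P=c\beta E/\psi$ and $Q=2\mu E/\gamma$. Then
\begin{gather*}
U_x=-\frac{c\kappa\sin\kappa x}{\psi},\qquad U_z=\mu-P-Q,\\
U_{xx}=-\mu+\frac{\mu E}\psi-\frac{U_x^2}c,\qquad U_{xz}=\frac{U_xP}c,\qquad U_{zz}=\beta(P+Q)-\frac{P^2}c .
\end{gather*}
By \eqref{eq:const}, $\big(1+(U_z+P)^2\big)/c=\mu-2\kappa^2Q+Q^2/c$. Substituting, we find
\begin{align*}
\cM U={}&(1+U_z^2)\Big(\frac{\mu E}\psi-P-Q\Big)-U_x^2\Big(P+(1-2\kappa^2)Q+\frac{Q^2}c\Big)\\
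&+\beta(1+U_x^2)(P+Q)-\frac{P^2}c .
\end{align*}
As $P,Q>0$ and $\beta\leq\kappa^2\leq\frac14$, it follows that
\begin{equation}\label{eq:MU}
\cM U\leq\mu E\,(1+U_z^2)\Big(\frac1\psi-\frac1\gamma\Big)-\frac12U_x^2P .
\end{equation}
This is nonpositive where $\psi\geq\gamma$.

Suppose now that $\psi<\gamma$. Then $|\cos\kappa x|\leq\gamma\leq\frac1{16}$ and $E<2\gamma$. Since $c\kappa\geq1$, we get $U_x^2\geq1/(2\psi^2)$. Moreover $\mu<1$, $Q<4$ and $P\leq\mu E/\psi<2\gamma/\psi$. Thus $|U_z|\leq7\gamma/\psi$ and $1+U_z^2\leq50\gamma^2/\psi^2$. Now \eqref{eq:MU} gives
\[
\cM U\leq\frac E{\psi^3}\Big(50\gamma^2\mu-\frac{c\beta}4\Big)=\frac{c\beta E}{\psi^3}\Big(\frac{50\kappa^2}{64}-\frac14\Big)<0 .\qedhere
\]
\end{proof}

\subsection{Chains of Grim Reapers}

Let $(a_k)_{k\in\Z}$ be any sequence with $a_0=0$ and $a_{k+1}-a_k\geq2\pi$, and let $(b_k)_{k\in\Z}$ be arbitrary real numbers. Put
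\[
S_k=(a_k,a_{k+1})\times\R,\qquad m_k=\frac{a_k+a_{k+1}}2,\qquad\kappa_k=\frac\pi{a_{k+1}-a_k}.
\]
With the corresponding constants $c_k,\mu_k$, define the solution
\[
g_k=b_k+\mu_kz+c_k\log\cos\big(\kappa_k(x-m_k)\big)\qquad\text{on }S_k.
\]
Apply Lemma \ref{lem:barrier} with $\kappa=\kappa_k$ and $\beta=\beta_k=\min(\kappa_{k-1},\kappa_k,\kappa_{k+1})^2$. Translate by $m_k$ in the $x$-direction and add a constant $B_k$. This gives a supersolution $U_k$ on an open set $\mathcal R_k\supseteq\overline{S_k}$, whose two boundary curves lie in $S_{k-1}$ and $S_{k+1}$.

\begin{lemma}\label{lem:match}
If $B_k$ is large enough, then
\begin{equation}\label{eq:match}
U_k\geq0\text{ on }\mathcal R_k,\quad U_k\geq g_k\text{ on }S_k,\quad U_k>-g_{k\pm1}\text{ on }\partial\mathcal R_k\cap S_{k\pm1}.
\end{equation}
Whenever \eqref{eq:match} holds for all $k$, there is a solution of $\cM f=0$ on $\R^2$ such that, for all $k$,
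\begin{equation}\label{eq:between}
(-1)^kf\geq g_k\ \text{ on }S_k,\qquad(-1)^kf\leq U_k\ \text{ on }\mathcal R_k .
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:Ulower} is bounded from below, and it grows exponentially as $z\to-\infty$. This gives the first condition. The second holds once $B_k\geq b_k$. For the third, let $l=k\pm1$. On $\partial\mathcal R_k\cap S_l$ we have
\[
g_l=b_l+\mu_lz+c_l\log\sin\big(\kappa_l\gamma_k\min(1,e^{-\beta_kz})\big).
\]
For $z\geq0$ this is at least $c_l(\kappa_l^2-\beta_k)z-C\geq-C$. For $z\leq0$ it is at least $\mu_lz-C$. So $U_k+g_l$ is bounded from below on this curve, and it is positive for large $B_k$.

Now define
\begin{align*}
F^+&=\min\big(\{U_k:k\text{ even}\}\cup\{-g_l:l\text{ odd}\}\big),\\
F^-&=\max\big(\{g_k:k\text{ even}\}\cup\{-U_l:l\text{ odd}\}\big),
\end{align*}
where at each point we use only the functions whose open domains, $\mathcal R_k$ or $S_k$, contain that point. In each line these domains form a locally finite cover of $\R^2$. Near $\partial\mathcal R_k$, the function $U_k$ does not realize the minimum, by \eqref{eq:match}. Near $\partial S_l$, the function $-g_l$ does not realize it either, because it tends to $+\infty$. Thus $F^+$ is locally a minimum of finitely many smooth supersolutions. In the same way, $F^-$ is locally a maximum of finitely many smooth subsolutions.

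For $k$ even and $l$ odd, \eqref{eq:match} gives $g_k\leq U_k$, $-U_l\leq-g_l$ and $-U_l\leq0\leq U_k$ on the common domains. Every other pair of functions, one from each line, has disjoint domains. Hence $F^-\leq F^+$, and Lemma \ref{lem:perron} applies.
\end{proof}

We now break the chain by sending one of its links to infinity.

\begin{proof}[Proof of Theorem \ref{thm:half}]
Fix constants $B_k$ for which \eqref{eq:match} holds. For $j\in\mathbb N$, these conditions persist when $g_{-1}$ and $U_{-1}$ are replaced by $g_{-1}+j$ and $U_{-1}+j$. Let $f_j$ be the resulting entire solutions. By \eqref{eq:between}:
\begin{itemize}
\item the $f_j$ are locally uniformly bounded from above on $\R^2$;
\item they are locally uniformly bounded from below on $\{x>0\}$;
\item $f_j\leq-g_{-1}-j\to-\infty$ on $S_{-1}$.
\end{itemize}
By Lemma \ref{lem:grad} and elliptic estimates, a subsequence converges locally smoothly on $\{x>0\}$ to a solution $f$, with
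\begin{equation}\label{eq:fg}
(-1)^kf\geq g_k\quad\text{on }S_k,\qquad k\geq0 .
\end{equation}

\smallskip
\noindent\textbf{Properness.} Let $B$ be a unit disk centered on the line $x=0$, and let $h>0$. By the upper bound and Lemma \ref{lem:grad}, $|Df_j|$ is bounded on $B\cap\{f_j\geq-h\}$ by a constant $C_{B,h}$ independent of $j$. So the functions $\max(f_j,-h)$ are $C_{B,h}$-Lipschitz on $B$. They converge to $-h$ on $B\cap\{x<0\}$. Hence $f\leq-h+C_{B,h}\,x$ on $B\cap\{x>0\}$.

As $h$ is arbitrary, $f\to-\infty$ as $x\searrow0$, locally uniformly in $z$. The graph $\Sigma$ of $f$ is therefore closed in $\R^3$. So it is properly embedded and complete.

\smallskip
\noindent\textbf{The convex hull.} For $0<x<a_1$, \eqref{eq:fg} shows that $f(x,z)\to+\infty$ as $z\to+\infty$. Thus $\pi(\Sigma)$ contains the ray $\{x\}\times[f(x,0),\infty)$. Letting $x\searrow0$, we see that $\conv(\pi(\Sigma))$ contains the whole line $x=0$. Since $x$ is positive and unbounded on $\Sigma$, the hull is $\{x\geq0\}$.

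\smallskip
\noindent\textbf{Growth of $\Theta_\Sigma$.} We first bound the area in a unit ball centered at $(x_0,y_0,z_0)$. Let $\zeta$ be a standard cutoff function which equals $1$ on the unit disk around $(x_0,z_0)$. Multiply \eqref{eq:div} by $\zeta\min\big((f-y_0+1)_+,2\big)$, which has compact support in $\{x>0\}$, and integrate by parts. This gives
\[
\int_{\{|f-y_0|<1\}}\zeta\,\frac{|Df|^2}W\leq2\int(|D\zeta|+\zeta).
\]
Since $W\leq1+|Df|^2/W$, the area of $\Sigma$ in any unit ball is at most an absolute constant.

Given $\omega$, choose the $a_k$ so that $\omega(a_k)\geq k+1$ for $k\geq1$. Then at most $\omega(\tau)$ of the $a_k$ lie in $[0,\tau]$. Next choose the $b_k$ so that
\[
b_k+\tfrac12\mu_k\tau+c_k\log\sin\kappa_k>\tau^{2/3}\qquad\text{for all }\tau\geq0 .
\]
Let $\tau\geq8$, and let $(x,y,z)\in\Sigma$ be within distance $\tau^{2/3}$ of $\tau e_3$. Then $z\geq\tau/2$ and $|y|\leq\tau^{2/3}$. By \eqref{eq:fg} and the choice of the $b_k$, the number $x$ must be within distance $1$ of some $a_k$, and then $a_k\in[0,\tau]$.

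By the bound in unit balls, each slab $\{|x-a_k|\leq1\}$ contributes at most an absolute constant to $\Theta_\Sigma(\tau)$. For the same reason, the part of $\Sigma$ at distance more than $\tau^{2/3}$ from $\tau e_3$ contributes at most $C\tau^{1/2}e^{-\tau^{1/3}/8}$, which is bounded. Hence $\Theta_\Sigma(\tau)\leq C\omega(\tau)$.
\end{proof}

\section{Self-Translaters in Thin Slabs}\label{sec:thin}

We will deform a saddle tower into a solution of
\begin{equation}\label{eq:eps}
\mcv=\varepsilon e_3^\perp
\end{equation}
with $\varepsilon>0$ small. Scaling by the factor $\varepsilon$ then gives a self-translater of unit speed.

Put $v(\vartheta)=\sin\vartheta\,e_1+\cos\vartheta\,e_3$. Let $\Gamma(s)$, $s\geq0$, be a curve in $\Pi$ with $\Gamma'=v(\vartheta(s))$. The cylinder $\Gamma+\R e_2$ solves \eqref{eq:eps} exactly when
\begin{equation}\label{eq:ode}
\vartheta'=-\varepsilon\sin\vartheta .
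\end{equation}
If $\vartheta(0)=\pi$, then $\Gamma$ is a downward ray. If $|\vartheta(0)|<\pi/2$, then $\Gamma$ rises, and along it
\begin{equation}\label{eq:arc}
\tan\frac{\vartheta(s)}2=e^{-\varepsilon s}\tan\frac{\vartheta(0)}2,\qquad\varepsilon x+\vartheta=\text{const},\qquad e^{\varepsilon z}\sin\vartheta=\text{const}.
\end{equation}
After scaling, such a rising arc thus has total horizontal displacement $\vartheta(0)$.

Fix $w\in(0,\pi)$ and let $\alpha=w/2$. Choose $m\geq2$ and angles $0<\alpha_1<\dots<\alpha_m=\alpha$ with
\[
\sum_{i=1}^m(1-\cos\alpha_i)=1.
\]
This is possible because $\cos\alpha$ is a finite sum of distinct positive numbers smaller than $1-\cos\alpha$. Let $\vartheta_1,\dots,\vartheta_{4m-2}$ consist of the $2m$ angles $\pm\alpha_i$ and of $2m-2$ copies of $\pi$. We number them so that
\[
\vartheta_1=\alpha_1,\qquad\vartheta_2=-\alpha_1,\qquad\vartheta_3=\alpha .
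\]
The vectors $v_j=v(\vartheta_j)$ have sum zero and take $2m+1\geq5$ distinct values. Let $M$ be the surface given by Lemma \ref{lem:tower}. Note that $\nn_1,\nn_2$ is a basis of $\Pi$.

\subsection{The Jacobi Operator of a Saddle Tower}

Let $J=\Delta_M+|A|^2$. A function on $M$ is \emph{even} if it is invariant under $y\mapsto-y$. Fix a smooth reflection-invariant conformal metric $\hat g$ on $\widehat M$, and write the induced metric of $M$ as $\sigma\hat g$. Then
\[
\widehat J=\sigma J=\Delta_{\hat g}+|d\nu|_{\hat g}^2
\]
has smooth coefficients on $\widehat M$, and $\widehat J\nu=0$. The following nondegeneracy property is of a known type. We include a proof, which uses conjugate Jacobi functions as in \cite{MoRo} and \cite{CR}.

\begin{lemma}\label{lem:nondeg}
Every bounded even solution of $Ju=0$ on $M$ equals $\langle a,\nu\rangle$ for some $a\in\Pi$.
\end{lemma}

\begin{proof}
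The punctures are removable singularities, so $\widehat Ju=0$ on $\widehat M$. As $\nu$ is weakly conformal, we may orient $\widehat M$ so that $*d\nu=\nu\times d\nu$. The $\R^3$-valued form $u*\!d\nu-\nu*\!du$ is closed. On the disk $\Omega$ it therefore equals $dY$ for some $Y\colon\Omega\to\R^3$.

The even functions $u,\nu_1,\nu_3$ have zero normal derivative on $\partial\Omega$. So $Y_1$ and $Y_3$ are constant there, and we may take these constants to be zero. Then $u^*=\langle Y,\nu\rangle$ vanishes on $\partial\Omega$. Furthermore
\[
du^*=\langle Y,d\nu\rangle-*du,\qquad d*\!du^*=\langle Y,d*\!d\nu\rangle,
\]
the latter because $\sum_idY_i\wedge*d\nu_i=0$. Hence $\widehat Ju^*=0$.

By Lemma \ref{lem:tower}(ii), $\nu_2$ is a positive Dirichlet eigenfunction of $\widehat J$ on $\Omega$ with eigenvalue zero. This eigenvalue is therefore simple, and $u^*$ is a multiple of $\nu_2$. After subtracting a multiple of $e_2$ from $Y$, we have $\langle Y,\nu\rangle=0$ and $\langle Y,d\nu\rangle=*du$.

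Put $a=u\nu+\nu\times Y$. We have $\nu\times dY=-u\,d\nu$. Since $Y$ and $d\nu$ are both orthogonal to $\nu$, we also have
\[
d\nu\times Y=\langle Y,\nu\times d\nu\rangle\,\nu=(*\!*\!du)\,\nu=-\nu\,du .
\]
Thus $da=0$, and $u=\langle a,\nu\rangle$ on $\Omega$ with $a$ constant. By unique continuation this holds on all of $\widehat M$. Since $u$ is even and $\nu_2$ is odd, $a\in\Pi$.
\end{proof}

Extend the coordinate $s$ of the ends by zero to the rest of $M$. For $k=0,2$ let $\cC^k$ be the Banach space of even functions for which the norm
\[
\sup_{p\in M}e^{s(p)}\|u\|_{C^{k,1/2}(B_1^M(p))}
\]
is finite. Let $\chi_j=\chi_j(s)$ be a smooth function on the $j$-th end which vanishes near $s=0$ and equals $1$ for $s\geq1$, extended by zero to $M$. Put
\[
\cE=\cC^2\oplus\operatorname{span}\{\chi_j:j\geq3\}\oplus\operatorname{span}\{s\chi_1,s\chi_2\}.
\]

\begin{lemma}\label{lem:iso}
The operator $J\colon\cE\to\cC^0$ is an isomorphism.
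\end{lemma}

\begin{proof}
On the ends $s$ is harmonic and $|A|^2=O(e^{-2\pi s})$, so $J$ is bounded from $\cE$ to $\cC^0$. If $u\in\cE$ has coefficients $\theta_1,\theta_2$ in front of $s\chi_1,s\chi_2$, Green's formula gives
\begin{equation}\label{eq:green}
\int_M\langle a,\nu\rangle Ju=2\langle a,\theta_1\nn_1+\theta_2\nn_2\rangle\qquad(a\in\Pi).
\end{equation}
If $Ju=0$, it follows that $\theta_1=\theta_2=0$. Then $u=\langle a,\nu\rangle$ by Lemma \ref{lem:nondeg}. As $u$ tends to zero on the first two ends, $a=0$. So $J$ is injective.

Now let $h\in\cC^0$. By \eqref{eq:green}, after subtracting an element of $J\cE$ we may assume that $\int_M\langle a,\nu\rangle h=0$ for all $a\in\Pi$. In a conformal coordinate $\zeta$ centered at a puncture, $|\zeta|$ is comparable to $e^{-\pi s}$, and $\sigma$ is comparable to $|\zeta|^{-2}$. So $\sigma h=O(|\zeta|^{1/\pi-2})$, and $\sigma h\in L^q(\widehat M)$ for some $q>1$. By Lemma \ref{lem:nondeg} and the Fredholm alternative, $\widehat Ju=\sigma h$ has an even solution $u\in W^{2,q}(\widehat M)\subseteq C^0(\widehat M)$.

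Near a puncture, $u$ is a harmonic function plus the logarithmic potential of a density which is $O(|\zeta|^{1/\pi-2})$. By scaling,
\[
\int_{\mathbb C}\big|\log|\zeta-\xi|-\log|\xi|\big|\,|\xi|^{1/\pi-2}\,dA(\xi)=C|\zeta|^{1/\pi},
\]
where $C<\infty$ because $0<1/\pi<1$. Hence $u=d_j+O(e^{-s})$ on the $j$-th end, for a constant $d_j$. Schauder estimates give $u-\sum_jd_j\chi_j\in\cC^2$. Subtracting a suitable $\langle a,\nu\rangle$ makes $d_1=d_2=0$. Then $u\in\cE$ and $Ju=h$.
\end{proof}

\subsection{Bending the Wings}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
The parameters are $\varepsilon\geq0$ and $t\in\R$. The unknowns are $\theta=(\theta_1,\theta_2)$, $d=(d_j)_{j\geq3}$ and $u\in\cC^2$. All of these are small, and we put $d_1=d_2=0$.

Let $\Gamma_j$ be the curve solving \eqref{eq:ode} which starts at $p_j$ with the following direction: $v_j$ rotated towards $\nn_j$ by the angle $\theta_j$ if $j=1,2$; the vector $v(\alpha+t)$ if $j=3$; and $v_j$ if $j\geq4$. Let $\nn_j(s)\in\Pi$ be the unit normal along $\Gamma_j$ which starts close to $\nn_j$.

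Fix a smooth vector field $V$ along $M$, equivariant under the reflection, with $\langle V,\nu\rangle>0$ and with $V=\nn_j$ on the $j$-th end. Define an immersion $X\colon M\to\R^3/2\Z e_2$ by $X(p)=p+uV$ away from the ends, and on the $j$-th end by
\[
X=(1-\chi_j)(p+u\nn_j)+\chi_j\big(\Gamma_j(s)+d_j\nn_j+ye_2+(\phi_j+u)\nn_j(s)\big).
\]
When all parameters and unknowns vanish, $X$ is the inclusion. With $\nu_X$ the unit normal of $X$, we must solve
\[
\Phi(\varepsilon,t;\theta,d,u):=\langle\mcv_X-\varepsilon e_3,\nu_X\rangle=0 .
\]

\smallskip
\noindent\textbf{Existence.} We claim that $\Phi$ takes values in $\cC^0$, and that $\Phi$ and its derivative in $(\theta,d,u)$ are continuous in all variables, including at $\varepsilon=0$. This is clear on the compact set $\{s\leq2\}$.

On an end, write $\varepsilon e_3=\ell\,\Gamma_j'+k\,\nn_j(s)$. Then $\Gamma_j''=k\,\nn_j(s)$ and $k'=-k\ell$. Computing in the frame $(\Gamma_j',e_2,\nn_j(s))$, we find for $s\geq1$ that
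\[
\Phi=G(k,\ell;\phi,D\phi,D^2\phi),\qquad\phi=\phi_j+u,
\]
where $G$ is a fixed smooth function, defined for $|k\phi|<1$. Since the cylinder over $\Gamma_j$ solves \eqref{eq:eps}, we have $G(k,\ell;0,0,0)=0$. So $G$ defines a smooth map into exponentially decaying $C^{0,1/2}$ functions, of the variables $(k,\ell)$ in the space of bounded $C^1$ functions and $\phi$ in the space of exponentially decaying $C^{2,1/2}$ functions.

On the downward ends $(k,\ell)=(0,-\varepsilon)$. On the rising ends, \eqref{eq:arc} shows that $(k,\ell)$ is $\varepsilon$ times a smooth function of the initial angle and of $e^{-\varepsilon s}\in[0,1]$. Hence $(k,\ell)$ and its derivative with respect to the initial angle depend continuously on $\varepsilon\geq0$ and on that angle, in the $C^1$ norm on $[0,\infty)$. At $\varepsilon=0$ this is due to the factor $\varepsilon$. The claim follows.

As $M$ is minimal, the derivative of $\Phi$ in $(\theta,d,u)$ at the origin is $J$ applied to the normal component of the variation of $X$. By Lemma \ref{lem:tower}(iii), this component equals
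\[
\langle V,\nu\rangle u+\sum_{j\geq3}d_j\chi_j+\theta_1s\chi_1+\theta_2s\chi_2
\]
plus an element of $\cC^2$ which depends linearly on $(\theta,d)$. It thus identifies the space of unknowns with $\cE$, and the derivative is invertible by Lemma \ref{lem:iso}.

The implicit function theorem now gives $\varepsilon_0,t_0>0$ and solutions $(\theta,d,u)$ of $\Phi=0$, depending continuously on $(\varepsilon,t)\in[0,\varepsilon_0]\times[-t_0,t_0]$ and vanishing at $(0,0)$. They are smooth by elliptic regularity. We shrink $\varepsilon_0,t_0$ so that the initial angles of the rising curves stay distinct, keep their order, and remain in a compact subinterval of $(-\pi/2,\pi/2)$. For $\varepsilon>0$, lift $X$ to $\widetilde M$ and scale by $\varepsilon$. The result $\Sigma_{\varepsilon,t}$ is a connected, properly immersed self-translater without boundary, with period $2\varepsilon e_2$.

\smallskip
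\noindent\textbf{Embeddedness and entropy.} The rising directions $v_j$ are distinct, and the downward ends are asymptotic to distinct planes. So there is a $\delta>0$ such that, for all large $Z$, the rays $p_j+sv_j$ are at horizontal distance at least $2\delta$ from each other in $\{|z|\geq Z\}$, with the rising ones ordered as their angles.

Fix such a $Z$. For small $\varepsilon_0,t_0$, the rising curves $\Gamma_j$ cross $z=Z$ in the same order, at least $\delta$ apart, and the constants $e^{\varepsilon z}\sin\vartheta$ in \eqref{eq:arc} are in that order too. Their slopes $dx/dz=\tan\vartheta$ are therefore uniformly bounded and ordered at every height, so their horizontal distances increase for $z\geq Z$. The downward curves are fixed parallel rays.

By taking first $Z$ large and then $\varepsilon_0,t_0$ small, we make $d_j$, and the $C^1$ norm of $\phi_j+u$ in $\{|z|\geq Z\}$, as small as we please. In $\{|z|\geq Z+1\}$ the ends of $X$ are then pairwise disjoint graphs over the $(y,z)$-plane, with bounded gradient. On the compact part $\{|z|\leq Z+2\}$, the map $X$ is $C^1$-close to the inclusion of $M$. Hence $\Sigma_{\varepsilon,t}$ is embedded.

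The surface consists of finitely many graphs with bounded gradient and of a periodic piece with compact quotient. Its area ratios are therefore bounded, and its entropy is finite.

\smallskip
\noindent\textbf{The width.} On the compact part and on the downward ends, the $x$-coordinate of $\varepsilon X$ is $O(\varepsilon)$. On a rising end it equals $\vartheta(0)-\vartheta(s)+O(\varepsilon)$ by \eqref{eq:arc}, and $\vartheta(s)$ tends monotonically to zero. The error terms are uniform in $s$ and $t$. The extreme initial angles are $-\alpha$ and $\alpha+t$, so
\[
\sup_{\Sigma_{\varepsilon,t}}x-\inf_{\Sigma_{\varepsilon,t}}x=w+t+O(\varepsilon).
\]
For fixed $\varepsilon>0$ the left side is continuous in $t$, because \eqref{eq:arc} shows that the $x$-coordinate of $X$ is continuous in $t$ in the supremum norm. Fix $\varepsilon$ so small that the error is less than $t_0$. By the intermediate value theorem, the left side equals $w$ for some $t\in[-t_0,t_0]$.

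Finally, $\conv(\pi(\Sigma_{\varepsilon,t}))$ is convex and periodic in $y$, hence invariant under all $y$-translations. It is therefore a strip of width $w$.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity in (i) is Theorem 3 in \cite{CM}, as recalled in the Introduction. Necessity in (ii) then follows from Theorem \ref{thm:slab}.

For sufficiency, first let $n=2$. The bowl soliton gives $\R^2$, a vertical plane gives a line, and the ordinary and tilted grim reaper cylinders give all strips of width at least $\pi$. These surfaces are convex, so they have finite entropy. Theorem \ref{thm:thin} gives the remaining strips, again with finite entropy, and Theorem \ref{thm:half} gives a half-plane. All these examples are connected and properly embedded.

For $n>2$, take products with a horizontal factor $\R^{n-2}$. This preserves the entropy and multiplies the projected hull by $\R^{n-2}$. A horizontal rigid motion then puts the hull in the required position.
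\end{proof}

\section{Appendix}

The first proof uses Korevaar's method \cite{Ko}.

\begin{proof}[Proof of Lemma \ref{lem:grad}]
On the graph $\Sigma$ of $f$ let $\mathcal L=\Delta_\Sigma+\langle e_3,\nabla\,\cdot\,\rangle$. For an ambient function $h$, the soliton equation gives $\mathcal Lh=\tr_\Sigma D^2h+h_z$. Since $y$-translations preserve the equation, $1/W=\langle\nu,e_2\rangle$ is annihilated by $\mathcal L+|A|^2$. Hence $\mathcal LW\geq2|\nabla W|^2/W$.

Write $q=(x,z)$, and put $d=m-f(q_0)+1$, $K=96d^2/r^2$ and
\[
\varphi=1-\frac{|q-q_0|^2}{r^2}+\frac{y-m}{2d},\qquad\eta=e^{K\varphi}-1 .
\]
On $\Sigma$ we have $\varphi\leq1$, $|D\varphi|\leq3/r$ and $\mathcal L\varphi\geq-6/r^2$. Moreover $\varphi\leq0$ on $\partial\Sigma$, and $\varphi\geq\frac12$ over $q_0$. So $\eta W$ has a positive interior maximum. There $W\nabla\eta=-\eta\nabla W$, and so
\[
0\geq\mathcal L(\eta W)\geq W\mathcal L\eta=WKe^{K\varphi}\big(K|\nabla\varphi|^2+\mathcal L\varphi\big).
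\]
Thus $|\nabla\varphi|\leq1/(4d)$ at that point. On the other hand,
\[
\frac1{2d}=\langle D\varphi,e_2\rangle\leq|\nabla\varphi|+\frac3{rW},
\]
so $W\leq12d/r$ there. We conclude that $(e^{K/2}-1)W(q_0)\leq(e^K-1)\,12d/r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perron}]
We first solve the Dirichlet problem on a disk with center $q_0$ and radius $r\leq\frac12$. Let $a^{ij}=\delta_{ij}-f_if_j/W^2$, so that $\tr(a^{ij})\geq1$. For smooth $\varphi$ and $\sigma\in[0,1]$, consider the equation
\[
a^{ij}f_{ij}+\sigma f_z=0
\]
with boundary values $\sigma\varphi$. If $K$ is large in terms of $\|\varphi\|_{C^2}$, the functions $\sigma\varphi\pm K(r^2-|q-q_0|^2)$ are barriers for the linear operator $a^{ij}\partial_{ij}+\sigma\partial_z$. This bounds $f$ on the disk and $Df$ on its boundary. The first derivatives of $f$ satisfy linear elliptic equations without zeroth order term, so $Df$ is bounded everywhere. By \cite[Theorem 13.8]{GT}, the problem is solvable for $\sigma=1$. Continuous boundary values follow by approximation, using the comparison principle and Lemma \ref{lem:grad}.

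Call a continuous function a \emph{subfunction} if, on every such disk, it lies below the solution with the same boundary values. Define superfunctions similarly. The difference of a subsolution and a solution satisfies a linear elliptic inequality without zeroth order term, so it obeys the strong maximum principle. Consequently $F^-$ is a subfunction, and likewise $F^+$ is a superfunction.

Let $f$ be the supremum of all subfunctions below $F^+$. Then $F^-\leq f\leq F^+$. We have local solvability and the strong comparison principle, and bounded families of solutions are compact by Lemma \ref{lem:grad}. The usual lifting argument \cite[Sections 2.8 and 6.3]{GT} therefore shows that $f$ is a smooth solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} S.J. Altschuler, L.F. Wu, \emph{Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle}, Calc. Var. PDE 2 (1994).

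\bibitem{AY} S. Angenent, Q. You, \emph{Ancient solutions to curve shortening with finite total curvature}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{BLT} T. Bourni, M. Langford, G. Tinaglia, \emph{On the existence of translating solutions of mean curvature flow in slab regions}, Anal. PDE 13 (2020).

\bibitem{CM} F. Chini, N.M. M\o{}ller, \emph{Bi-halfspace and convex hull theorems for translating solitons}, Int. Math. Res. Not. (2021); arXiv:1809.01069.

\bibitem{CM2} F. Chini, N.M. M\o{}ller, \emph{Ancient mean curvature flows and their spacetime tracks}, arXiv:1901.05481.

\bibitem{CoMi12} T.H. Colding, W.P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. 175 (2012).

\bibitem{CoMi26} T.H. Colding, W.P. Minicozzi II, \emph{Minimal submanifolds confined in space}, arXiv:2605.15031.

\bibitem{CR} C. Cos\'in, A. Ros, \emph{A Plateau problem at infinity for properly immersed minimal surfaces with finite total curvature}, Indiana Univ. Math. J. 50 (2001).

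\bibitem{Ec} K. Ecker, \emph{Regularity Theory for Mean Curvature Flow}, Birkh\"auser, 2004.

\bibitem{GMM1} E.S. Gama, F. Mart\'in, N.M. M\o{}ller, \emph{Finite entropy translating solitons in slabs}, arXiv:2209.01640.

\bibitem{GMM2} E.S. Gama, F. Mart\'in, N.M. M\o{}ller, \emph{Collapsed translating solitons with planar wings}, arXiv:2610.31669.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HIMW} D. Hoffman, T. Ilmanen, F. Mart\'in, B. White, \emph{Graphical translators for mean curvature flow}, Calc. Var. PDE 58 (2019).

\bibitem{HMW} D. Hoffman, F. Mart\'in, B. White, \emph{Scherk-like translators for mean curvature flow}, J. Differential Geom. 122 (2022).

\bibitem{HM} D. Hoffman, W.H. Meeks III, \emph{The strong halfspace theorem for minimal surfaces}, Invent. Math. 101 (1990).

\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).

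\bibitem{HS} G. Huisken, C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999).

\bibitem{IMR} D. Impera, N.M. M\o{}ller, M. Rimoldi, \emph{Rigidity and non-existence results for collapsed translators}, arXiv:2304.11953.

\bibitem{Ka} H. Karcher, \emph{Embedded minimal surfaces derived from Scherk's examples}, Manuscripta Math. 62 (1988).

\bibitem{Ko} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. 45, Part 2 (1986).

\bibitem{Ma} J.M.S. Ma, \emph{Ancient solutions to the curve shortening flow spanning the halfplane}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{MRT} L. Mazet, M.M. Rodr\'iguez, M. Traizet, \emph{Saddle towers with infinitely many ends}, arXiv:math/0611731.

\bibitem{MR} W.H. Meeks III, H. Rosenberg, \emph{The maximum principle at infinity for minimal surfaces in flat three manifolds}, Comment. Math. Helv. 65 (1990).

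\bibitem{MSS} N.M. M\o{}ller, A. Savas-Halilaj, K. Smoczyk, \emph{Ancient solutions of mean curvature flow in a slab}, arXiv:2611.32887.

\bibitem{MoRo} S. Montiel, A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, in: Lecture Notes in Math. 1481, Springer, 1991.

\bibitem{Ng09} X.H. Nguyen, \emph{Translating tridents}, Comm. Partial Differential Equations 34 (2009).

\bibitem{Ng13} X.H. Nguyen, \emph{Complete embedded self-translating surfaces under mean curvature flow}, J. Geom. Anal. 23 (2013).

\bibitem{PT} J. P\'erez, M. Traizet, \emph{The classification of singly periodic minimal surfaces with genus zero and Scherk-type ends}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{SX} J. Spruck, L. Xiao, \emph{Complete translating solitons to the mean curvature flow in $\R^3$ with nonnegative mean curvature}, Amer. J. Math. 142 (2020).

\bibitem{Wang} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. 173 (2011).

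\end{thebibliography}

\end{document}
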